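\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Cheeger constant and spanning trees\\ of generic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a random group on $m$ generators, at any density $d<1/2$ and length $\ell$, has Cheeger constant
\[
2m-2-\frac{2+o(1)}{(1-2d)\ell}.
\]
Its Cayley graph has a random spanning tree which misses each edge with probability at most $(1+o(1))/((1-2d)\ell)$, and this is optimal.

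We also show that a random quotient of a torsion-free hyperbolic group $G_0$, at any subcritical density, can be cut at random into pieces of $G_0$, each edge being cut with probability $O(1/\ell)$. Hence the Cheeger constant, the entropy and the norm of every convolution operator on every $L^p$, $p<\infty$, converge to those of $G_0$. Ollivier's theorem on cogrowth is the case of the random walk operator on $L^2$.
\end{abstract}

\paragraph{Isoperimetry of generic groups.}
Ollivier proved in~\cite{Cog} that a random group in Gromov's density model~\cite{Gro} has almost the same spectral gap as the free group. He stressed that the length $\ell$ of the relators does not explain this, since the spectral gap depends on the geometry at all scales. He later obtained a similar result for the growth rate~\cite{Growth}. One would like to know whether the other asymptotic invariants behave in this way, and whether there is a single geometric reason.

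The basic test is the \emph{Cheeger constant} $i(G)=\inf|\partial A|/|A|$. Here $A$ ranges over the finite non-empty subsets of $G$, and $\partial A$ is the set of edges of the Cayley graph leaving $A$. For the free group $F_m$ it is $2m-2$. A nearly optimal Cheeger constant forces a nearly optimal spectral gap~\cite{Moh}. In the other direction, cogrowth only bounds the average degree of finite subgraphs by $1+\sqrt{2m-1}+o(1)$, while for a tree the bound is $2$.

We determine the Cheeger constant of a random group, together with its second-order term.

\begin{thm}\label{free}
Let $m\geq2$, $0\leq d<1/2$ and $\alpha>0$. Let $G$ be a random group on $m$ generators at density $d$ and length $\ell$. With probability tending to $1$ as $\ell\to\infty$, the following hold.
\begin{enumerate}
\item There is a probability measure on the spanning trees of the Cayley graph of $G$ under which each edge is missing with probability at most
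$\dfrac{1+\alpha}{(1-2d)\ell}$.
\item The Cheeger constant satisfies
\[
\frac{2(1-\alpha)}{(1-2d)\ell}\ \leq\ 2m-2-i(G)\ \leq\ \frac{2(1+\alpha)}{(1-2d)\ell}.
\]
\end{enumerate}
\end{thm}

The second statement shows that the constant in the first is optimal. Note that for $d>0$ each edge lies on exponentially many relators, and that the theorem constrains finite subgraphs of every size. The number $(1-2d)\ell$ is also the sharp constant in the isoperimetric inequality for van Kampen diagrams~\cite{Small}.

\paragraph{Cutting a random quotient into pieces.}
For a quotient of a hyperbolic group $G_0$, subsets of $G_0$ take the place of trees. The critical density $d_{\rm crit}$ is recalled in section~\ref{model}, and $\norm\cdot$ denotes the word norm.

\begin{thm}\label{main}
Let $G_0$ be a non-elementary torsion-free hyperbolic group with a finite generating set, and let $0\leq d<d_{\rm crit}$. There is $\kappa>0$, and for each $c>0$ there is $C$, such that the following hold with probability tending to $1$ for a quotient $G$ of $G_0$ by plain or reduced random words at density $d$ and length $\ell$.
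\begin{enumerate}
\item No non-trivial element of $G_0$ of norm less than $\kappa\ell$ is trivial in $G$.
\item There is a random partition of $G$ into cells of diameter at most $c\ell$ which separates any two points $x,y$ with probability at most $C\norm{x^{-1}y}/\ell$.
\end{enumerate}
\end{thm}

The first assertion is known~\cite{Sharp}. It says that for small $c$ the cells are copies of subsets of $G_0$. The content of the second is that $C$ does not depend on $\ell$. It allows inequalities to be transferred from $G_0$ to $G$ by averaging.

Let $E$ be a Banach space and let $f$ be a finitely supported function from $G_0$ to the bounded operators on $E$. For a quotient $G$ of $G_0$, write $\norm f_{G,p}$ for the norm on $L^p(G;E)$ of the operator $\xi\mapsto\sum_g f(g)\,\xi(\,\cdot\,g)$.

\begin{cor}\label{conv}
In the setting of Theorem~\ref{main}, the following quantities converge in probability to their values for $G_0$:
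\begin{enumerate}
\item the Cheeger constant of $G$;
\item the norm $\norm f_{G,p}$, for every $E$, $f$ and $1\leq p<\infty$;
\item the entropy of the simple random walk on $G$, and the growth rate of $G$.
\end{enumerate}
\end{cor}

For $p=2$ and the random walk operator, this is the main theorem of~\cite{Cog}. For $p=2$ and arbitrary $f$, it says that the regular representations of the quotients converge strongly to that of $G_0$. The growth rate was treated in~\cite{Growth} for relators drawn from a large ball.

One motivation of~\cite{Cog} was the iteration of random quotients, which Gromov used to build non-exact groups from labelled expanders~\cite{Gro03}. Relators taken from the density model behave in the opposite way.

\begin{cor}\label{exact}
Let $G_0\to G_1\to\cdots$ be successive quotients. Suppose that $G_i\to G_{i+1}$ satisfies the conclusions of Theorem~\ref{main} with constants $\kappa_i$, $c_i=\kappa_i/4$, $C_i$ and $\ell_i>2/\kappa_i$, and that $\sum C_i/\ell_i<\infty$. Then the limit group has Yu's property~A, that is, it is exact.
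\end{cor}

\begin{rem}
The measures in Theorems~\ref{free} and~\ref{main} are not claimed to be $G$-invariant, and in general they cannot be. For instance, an infinite group with property~T has no invariant random spanning tree~\cite{AS}. We obtain the exact second-order term of the Cheeger constant only in the free case.
\end{rem}

\paragraph{Geodesic hulls.}
Probabilistic arguments control configurations with a bounded number of relators. The tool which takes us from these to arbitrary finite sets is Lemma~\ref{hull}. In a random group it reads as follows. Start with a connected subgraph with $L\ell$ edges, and repeatedly add geodesics between points already present. Then the first Betti number never exceeds $L/(\frac12-d)+o(1)$. Hyperbolicity extends this to geodesics going to a distant base point, at the cost of an error which is negligible for large $L$ (Proposition~\ref{down}).

\paragraph{About the proofs.}
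The counting of relators in order of multiplicity comes from~\cite{Sharp}. Its use for non-planar configurations in a random group (Proposition~\ref{freesparse}) is due to Odrzyg\'o\'zd\'z~\cite{Odr}; see also~\cite{MP}. We include a proof, which is the model for the non-free case.

Over a general $G_0$, the word length of an element does not measure its probability of being a relator. We use instead the Green metric~\cite{BB}, taken at the spectral radius, and rely on estimates of Gou\"ezel~\cite{Gou}. In this metric every subcritical density behaves like a density below $1/2$. The last step adapts the usual proof of property~A for hyperbolic groups~\cite{Tu} and the rounding method of Kleinberg and Tardos~\cite{KT}.

\section{Definitions and known results}

\subsection{The density model}\label{model}

Fix generators $a_1,\dots,a_m$ with $m\geq2$, and put $q=2m-1$. The Cayley graph has one edge from $x$ to $xa_i$ for each $x$ and $i$. We write w.o.p.\ for ``with probability tending to $1$ as $\ell\to\infty$''.

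A \emph{random group} at density $d$ and length $\ell$ is the quotient of $F_m$ by a family $R$ of $N=\lfloor q^{d\ell}\rfloor$ independent uniform cyclically reduced words of length $\ell$.

Let $G_0=\langle a_1,\dots,a_m\mid Q\rangle$ be a finite presentation of a non-elementary torsion-free hyperbolic group. Let $\rho$ be the spectral radius of its simple random walk. The gross cogrowth exponent $\theta$ and the cogrowth exponent $\eta\geq1/2$ are given by Grigorchuk's formula
\[
2m\rho=(2m)^\theta=q^\eta+q^{1-\eta}.
\]
A quotient by \emph{plain} random words uses $N=\lfloor(2m)^{d\ell}\rfloor$ independent uniform words of length $\ell$, and then $d_{\rm crit}=1-\theta$. A quotient by \emph{reduced} random words uses $N=\lfloor q^{d\ell}\rfloor$ independent uniform reduced words, and then $d_{\rm crit}=1-\eta$.

We use the following results of Gromov and Ollivier. See \cite{Gro,Small,Inv} for random groups, and \cite{Sharp} or \cite[section~4]{Cog} for quotients.

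\begin{thm}\label{known}
Below the critical density there is $\kappa>0$, independent of $\ell$, such that w.o.p.\ $G$ is infinite and every word $w$ which is trivial in $G$ bounds a van Kampen diagram with $n_R$ faces from $R$ and $n_Q$ faces from $Q$, where
\[
\operatorname{length}(w)\geq\kappa\,(\ell\,n_R+n_Q).
\]
For a random group, the presentation complex is moreover aspherical w.o.p.
\end{thm}

Three consequences will be used, with constants independent of $\ell$.
\begin{itemize}
\item[(a)] A word of length less than $\kappa\ell$ which is trivial in $G$ is trivial in $G_0$.
\item[(b)] A word of length $n$ which is trivial in $G$ is equal in $G_0$ to a product of at most $n/(\kappa\ell)$ conjugates of elements of $R^{\pm1}$, by elements of norm $O(n)$.
\item[(c)] The Cayley graph of $G$ is $O(\ell)$-hyperbolic.
\end{itemize}
For (c), recall that if the relators have length at most $\ell$, and each trivial word of length $n$ bounds a diagram whose faces have total perimeter at most $An$, then the hyperbolicity constant is at most $C(A)\ell$ (see~\cite{Inv}).

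\subsection{Sparse spaces}

Let $X$ be a geodesic metric space in which all balls of some fixed radius are real trees. A \emph{segment} is a geodesic segment. A \emph{graph in $X$} is a finite union $Z$ of segments. Two short segments have connected intersection, so $Z$ is a finite metric graph. We write $|Z|$ for its total length and $b(Z)$ for its first Betti number.

A \emph{loop} is a closed path made of finitely many segments. It defines an integral $1$-cycle in any graph containing it. The length $|f|$ of a loop $f$ is counted with multiplicity.

\begin{defi}\label{sparse}
Suppose $X$ is given with a family of loops, called \emph{faces}. We say that $X$ is $(\eps,\lambda,K)$-\emph{sparse}, where $\eps,\lambda>0$ and $K\leq\infty$, if:
\begin{itemize}
\item[\rm(S1)] faces have length at most $\lambda$, and every loop of length $t$ is, as a $1$-cycle, a signed sum of at most $\lambda t$ faces;
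\item[\rm(S2)] every finite set $\F$ of at most $K$ faces satisfies
\[
\Big|\bigcup_{f\in\F}f\Big|\ \geq\ \sum_{f\in\F}\Big(\frac{|f|}2+\eps\Big).
\]
\end{itemize}
\end{defi}

\section{Geodesic hulls in sparse spaces}

This section is deterministic. We fix $\eps$ and $\lambda$, and put $M=1+\lambda/(2\eps)$.

\begin{lem}\label{hull}
For every $L$ there is a finite $K$ such that the following holds in every $(\eps,\lambda,K)$-sparse space. Let $Z$ be a connected graph with $|Z|\leq L$. Let $Z'$ be obtained from $Z$ by adding finitely many segments in turn, each with both endpoints in the graph already built. Then
\[
\eps\,\big(b(Z)+b(Z')\big)\leq|Z|\qquad\text{and}\qquad|Z'|\leq M|Z|.
\]
\end{lem}

\begin{proof}
After subdividing the added segments and discarding parts already present, we have $Z=Z_0\subset\dots\subset Z_n=Z'$ with $Z_j=Z_{j-1}\cup\gamma_j$, where the segment $\gamma_j$ meets $Z_{j-1}$ exactly in its two endpoints. Thus $b(Z')=b(Z)+n$. We first argue with $K=\infty$.

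Choose $b(Z)$ simple loops forming a basis of $H_1(Z)$. For each $j\geq1$ choose a simple loop made of $\gamma_j$ and a path in $Z_{j-1}$. Using (S1), write each of these loops as a combination of faces with non-zero coefficients. Let $\F_j$ be the set of faces used for the loops lying in $Z_j$. The loops are linearly independent, so $\#\F_j\geq b(Z_j)$. Put
\[
Y_j=Z_j\cup\bigcup_{f\in\F_j}f,\qquad \Phi_j=|Y_j|-\frac12\sum_{f\in\F_j}|f|.
\]
We ignore finite sets of points. We use repeatedly the following observation: if a combination of faces with non-zero coefficients vanishes at a point of one of these faces, then they pass at least twice through that point.

\emph{The initial value.} Let $U$ be the union of the faces in $\F_0$, and let $B\subset U\cap Z$ be the union of the basis loops of $Z$. These faces pass at least once through each point of $B$, and at least twice through each point of $U\setminus B$. With (S2) this gives
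\[
\eps\,b(Z)\leq|U|-\frac12\sum_{f\in\F_0}|f|\leq\frac{|B|}2.
\]
Since $|Y_0|\leq|Z|+|U|-|B|$, we get $\Phi_0\leq|Z|-|B|/2\leq|Z|-\eps\,b(Z)$.

\emph{Adding a segment does not increase $\Phi$.} In the expression of the $j$-th loop, keep only the \emph{new} faces, those not in $\F_{j-1}$. Their combination is a cycle $\gamma_j-z$, where $z$ is a $1$-chain supported in $Y_{j-1}$ with the same boundary as $\gamma_j$. The support of $z$ contains a path joining the endpoints of $\gamma_j$. As $\gamma_j$ is geodesic, this support has length at least $|\gamma_j|$. So, with $a=|\gamma_j\setminus Y_{j-1}|$,
\[
|\operatorname{supp}z\setminus\gamma_j|\geq|\gamma_j|-|\gamma_j\cap Y_{j-1}|=a.
\]
The new faces pass at least once through each point of $\operatorname{supp}z\setminus\gamma_j$ and of $\gamma_j\setminus Y_{j-1}$. They pass at least twice through each remaining point of $Y_j\setminus Y_{j-1}$. Their total length is therefore at least
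\[
a+a+2\big(|Y_j|-|Y_{j-1}|-a\big)=2\big(|Y_j|-|Y_{j-1}|\big).
\]
This proves $\Phi_j\leq\Phi_{j-1}$.

By (S2) we now have $\eps\,b(Z')\leq\eps\,\#\F_n\leq\Phi_n\leq|Z|-\eps\,b(Z)$. Also $|Z'|\leq\Phi_n+\frac\lambda2\,\#\F_n\leq M|Z|$.

\emph{The choice of $K$.} Put $n_0=\lfloor L/\eps\rfloor+1$, and suppose first that $b(Z)\leq n_0$ and $n\leq n_0$. Since $|\gamma_j|\leq|Z_{j-1}|$, all our loops have length at most $2^{n_0}L$. So the argument uses at most $K=\lceil 2n_0\lambda2^{n_0}L\rceil$ faces, and is valid for this $K$. If $b(Z)>n_0$, apply this case to a connected subgraph of $Z$ with Betti number $n_0$. If $b(Z)\leq n_0<n$, apply it to $Z\subset Z_{n_0}$. Both give $\eps n_0\leq L$, which is false.
\end{proof}

Let $h:X\to\mathbb R$ be a $1$-Lipschitz function, called the \emph{height}. A segment is \emph{descending} if $h$ decreases along it at unit speed.

\begin{prop}\label{down}
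Let $\delta>0$ and $0<\alpha\leq1$, and put $H=2M\delta/\alpha$. For every $L$ there is a finite $K$ such that the following holds in every $(\eps,\lambda,K)$-sparse space.

Let $W$ be a connected graph with $|W|\leq L$ on which $h\geq0$. Let $\gamma_1,\dots,\gamma_n$ be descending segments from points of $W$ to height $-H$, with $\gamma_1$ starting at height $0$. Assume that:
\begin{enumerate}
\item two of these segments which meet coincide from then on;
\item any two lower endpoints are joined by a chain of lower endpoints with steps at most $\delta$.
\end{enumerate}
Let $W^*$ be obtained from $W\cup\bigcup_i(\gamma_i\cap\{h\geq0\})$ by identifying the points of height $0$ of all the $\gamma_i$. Then
\[
\eps\,\big(b(W)+b(W^*)\big)\leq(1+\alpha)\,(|W|+H).
\]
\end{prop}

\begin{proof}
List the distinct lower endpoints as $x_1,\dots,x_s$, with $x_1\in\gamma_1$, so that each $x_j$ with $j\geq2$ is joined to an earlier one by a segment $\tau_j$ of length at most $\delta$. For $t\leq s$ put
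\[
Z_t=W\cup\gamma_1\cup\tau_2\cup\dots\cup\tau_t.
\]
This graph is connected, and $|Z_t|\leq|W|+H+t\delta$. Put $t_0=\lfloor2M(L+H)/H\rfloor+1$, and take the $K$ given by Lemma~\ref{hull} for the length $L+H+t_0\delta$.

Let $t=\min(s,t_0)$. For each $j\leq t$, add to $Z_t$ one of the $\gamma_i$ ending at $x_j$. These $t$ segments are disjoint and have length at least $H$. So Lemma~\ref{hull} gives $tH\leq M(|W|+H+t\delta)$. As $M\delta\leq H/2$,
\[
t\leq2M(|W|+H)/H<t_0.
\]
Hence $t=s$ and $s\delta\leq\alpha(|W|+H)$. Therefore $|Z_s|\leq(1+\alpha)(|W|+H)$.

Now let $Z'$ be the union of $Z_s$ and all the $\gamma_i$. The $\tau_j$ lie at negative height. Together with the parts of the $\gamma_i$ at height $\leq0$, they form a connected subgraph of $Z'$. Collapsing this subgraph to a point gives $W^*$, so $b(Z')\geq b(W^*)$. Also $b(Z_s)\geq b(W)$, and Lemma~\ref{hull} concludes the proof.
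\end{proof}

\section{Spanning trees: the free case}

Let $G$ be a random group at density $d<1/2$. Let $X$ be its Cayley graph, with edges of length $1/\ell$. The faces are the boundaries of the $2$-cells of the Cayley complex, indexed by $G\times R$. By asphericity they are linearly independent $1$-cycles. Condition (S1) holds with $\lambda=\max(1,1/\kappa)$.

\subsection{Random groups are sparse}

\begin{prop}\label{freesparse}
For any $0<\eps<\frac12-d$ and any finite $K$, w.o.p.\ $X$ is $(\eps,\lambda,K)$-sparse.
\end{prop}

\begin{proof}
Put $\zeta=\frac12-d-\eps$. Consider $k\leq K$ faces. Let $r_1,\dots,r_n$ be the members of $R$ they bear, with multiplicities $m_1\geq\dots\geq m_n$, and put $m_{n+1}=0$.

A \emph{side} is one of these faces together with a position $t\in\{1,\dots,\ell\}$. Its \emph{label} is $(i,t)$ if the face bears $r_i$. Order labels lexicographically. A label and an edge determine a face, so distinct sides on one edge have distinct labels. Call a label \emph{old} if some side with this label shares its edge with a side of smaller label, and \emph{new} otherwise. Let $\nu_i$ be the number of new labels $(i,t)$. Sides with new labels lie on distinct edges, so the union of the faces has at least $\sum m_i\nu_i$ edges.

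The \emph{pattern} records the index $i$ of each face, which sides share an edge, and with which orientations. By (a), $X$ has no cycle with fewer than $\kappa\ell$ edges. Cut each face into $O(1)$ arcs with fewer than $\kappa\ell/2$ edges. Any two arcs have connected intersection, so only $\ell^{O(1)}$ patterns need be considered.

Fix a pattern. The letter at an old label is determined by earlier letters. So $(r_1,\dots,r_i)$ has at most $(2m)^iq^{\nu_1+\dots+\nu_i}$ possible values. There are at least $q^\ell$ cyclically reduced words of length $\ell$. Hence $R$ contains such a tuple with probability at most $(2m)^iq^{s_i}$, where $s_i=\sum_{j\leq i}(\nu_j-(1-d)\ell)$. Thus w.o.p.\ every pattern which occurs has $s_i\geq-\zeta\ell$ for all $i$. Then
\[
\sum m_i\nu_i-(1-d)\ell k=\sum(m_i-m_{i+1})s_i\geq-\zeta\ell k,
\]
which is (S2).
\end{proof}

\subsection{Cycles in finite subgraphs}

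For a finite set $A\subset G$, let $e(A)$ and $b(A)$ be the number of edges and the first Betti number of the subgraph induced on $A$.

\begin{prop}\label{cycles}
For any $\sigma>1/(1-2d)$, w.o.p.\ every finite $A\subset G$ satisfies $b(A)\leq\sigma|A|/\ell$.
\end{prop}

\begin{proof}
Choose $0<\eps<\frac12-d$ and $0<\alpha\leq1$ with
\[
\frac{(1+\alpha)(1+2\alpha)}{2\eps}+\alpha\leq\sigma.
\]
By (c) there is $\delta$, independent of $\ell$, such that two geodesics of $X$ from a vertex $o$ to adjacent vertices are within $\delta$ of each other at equal distances from $o$. Let $H$ be as in Proposition~\ref{down}, and put
\[
L=\frac{H+1}\alpha,\qquad n_1=\frac{1+2\alpha}\eps\,(3mL+H),\qquad L_1=(3m+n_1)L.
\]
Take $K$ suitable for graphs of length $2mL_1$ in Lemma~\ref{hull} and Proposition~\ref{down}. Assume that $X$ is $(\eps,\lambda,K)$-sparse and that $\ell$ is large.

We may assume $A$ connected. If $|A|<L\ell$, Lemma~\ref{hull} with $Z'=Z$ gives $2\eps\,b(A)\leq e(A)/\ell\leq(|A|+b(A))/\ell$, which suffices. So assume $|A|\geq L\ell$.

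\emph{An inequality for sets of bounded size.} Choose a vertex $o$ at distance more than $H+1$ from $A$. Choose a spanning tree $T$ of $X$ whose paths to $o$ are geodesic. Call the edges outside $T$ \emph{chords}. For a connected set $V\subset A$ with $|V|\leq L_1\ell$, let $n(V)$ be the number of chords with at least one endpoint in $V$.

Let $W$ consist of the subgraph induced on $V$ and these chords. It has at most $|V|+n(V)$ edges, and at most $2m|V|$. Let $h$ be the distance to $o$, shifted to have minimum $0$ on $W$. The paths of $T$ from the vertices of $W$ down to height $-H$ satisfy the assumptions of Proposition~\ref{down}. The graph $W^*$ stays connected when all its chords are removed, so $b(W^*)\geq n(V)$. We obtain
\[
\eps\,\big(b(V)+n(V)\big)\leq(1+\alpha)\Big(\frac{|V|+n(V)}\ell+H\Big),
\]
and hence, for large $\ell$,
\begin{equation}\label{piece}
b(V)+n(V)\leq\frac{1+2\alpha}\eps\Big(\frac{|V|}\ell+H\Big).
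\end{equation}

\emph{A partition of $A$ which cuts few edges of $T$.} Call a set \emph{small} if it has fewer than $L\ell$ elements, and \emph{large} otherwise. Start with the components of the forest induced by $T$ on $A$. A tree of degree at most $2m$ with more than $3mL\ell$ vertices has an edge which cuts it into two large trees: take the edge from a centroid to its largest branch. Cut repeatedly, until all parts have at most $3mL\ell$ vertices. At most $|A|/(L\ell)$ edges of $T$ have been cut.

Next merge two adjacent small parts, as long as this is possible. All parts still have at most $3mL\ell$ vertices. Each remaining small part is adjacent to a large part. The joining edge is a chord, because a small part is a union of whole components of the forest. Attach each small part to one adjacent large part. By~\eqref{piece}, each large part receives at most $n_1$ small ones.

We have partitioned $A$ into connected sets $V_j$ with $L\ell\leq|V_j|\leq L_1\ell$.

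\emph{Summation.} Let $x$ be the number of chords joining different parts, and $t\leq|A|/(L\ell)$ the number of edges of $T$ doing so. Then $b(A)\leq\sum b(V_j)+x+t$. The set $V_j$ contains at least $b(V_j)$ chords, and a chord between two parts is counted in both. So $\sum n(V_j)\geq\sum b(V_j)+2x$. There are at most $|A|/(L\ell)$ parts, and~\eqref{piece} gives
\[
b(A)\leq t+\frac12\sum_j\big(b(V_j)+n(V_j)\big)
\leq\frac{|A|}\ell\Big(\frac1L+\frac{1+2\alpha}{2\eps}\Big(1+\frac HL\Big)\Big)\leq\frac{\sigma|A|}\ell.\qedhere
\]
\end{proof}

\subsection{Evaluation of the Cheeger constant}

We now prove Theorem~\ref{free}. Apply Proposition~\ref{cycles} with $\sigma=(1+\alpha)/(1-2d)$.

\emph{The spanning tree.} A connected graph containing a cycle has at least as many edges as vertices. Hence every finite set $S$ of edges spans a graph with Betti number at most $\sigma|S|/\ell$. In other words, $S$ contains a forest with at least $(1-\sigma/\ell)|S|$ edges.

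By Edmonds' theorem~\cite{Edm}, a non-negative vector on the edges of a finite graph is a convex combination of forests as soon as its sum over each set $S$ is at most the size of a largest forest in $S$. So each ball of $X$ carries a random forest containing every edge with probability $1-\sigma/\ell$. A weak limit gives such a forest in $X$. Complete it to a spanning tree by going through the edges in a fixed order, and adding each one which creates no cycle.

\emph{The lower bound on $i(G)$.} We have $|\partial A|=2m|A|-2e(A)$ and $e(A)\leq|A|+b(A)$. Hence $i(G)\geq2m-2-2\sigma/\ell$.

\emph{The upper bound.} Suppose $d>0$. Fix $0<\zeta<d$ and let $B$ be the ball of word radius $k=\lfloor(d-\zeta)\ell\rfloor$ about the identity. It has $o(N)$ edges. Consider the $N$ faces based at the identity. Remove the first $k$ and last $k$ edges from each, and let $A$ be the set of vertices of the remaining paths. Then $|A|\leq N(\ell-2k+1)$.

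The union of these paths with $B$ is a connected graph containing $N$ independent cycles. It has at most $e(A)+e(B)$ edges and at least $|A|$ vertices. So $e(A)-|A|\geq N-1-e(B)$, and
\[
2m-2-\frac{|\partial A|}{|A|}=2\,\frac{e(A)-|A|}{|A|}\geq\frac{2-o(1)}{(1-2d+2\zeta)\ell}.
\]
As $\zeta$ is arbitrary, this is the required bound.

If $d=0$, let $a$ be the first letter of the relator, and take the faces based at $a,a^2,\dots,a^n$ with $n=\lfloor\sqrt\ell\rfloor$. Their union is connected, has at most $n\ell$ vertices and contains $n$ independent cycles. The same computation applies. This completes the proof of Theorem~\ref{free}.

\section{Partitions: the non-free case}

Now let $G$ be a random quotient of $G_0$ as in Theorem~\ref{main}. Constants may depend on $G_0$ and $d$, but never on $\ell$. We write $1$ for the identity element.

\subsection{A metric adapted to the relators}

Let $\mu$ be the step distribution of the simple random walk on $G_0$. Put
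\[
\G(g)=\sum_{n\geq0}\rho^{-n}\mu^{*n}(g),\qquad F(g)=\G(g)/\G(1).
\]
The series converges because $G_0$ is non-amenable. The function $F$ is symmetric and satisfies $F(gg')\geq F(g)F(g')$, so $F\leq1$. Gou\"ezel~\cite[section~2]{Gou} proved that, for some constant $C$ and all $n$,
\begin{equation}\label{ancona}
F(gg')\leq C\,F(g)F(g')\ \text{ if }\norm{gg'}=\norm g+\norm{g'},
\qquad\sum_{\norm g=n}F(g)^2\leq C.
\end{equation}

\begin{lem}\label{metric}
There are $\beta>0$ and a Cayley graph $X_0$ of $G_0$, for some finite generating set and with invariant positive edge lengths, such that the distance $|g|$ from $1$ to $g$ has the following properties.
\begin{enumerate}
\item The number of $g$ with $|g|\leq n$ is $O((n+1)e^{2n})$.
\item For large $\ell$, a random relator $r$ satisfies $N\Pr(r=g)\leq e^{-|g|-\beta\ell}$ for all $g\in G_0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that, for some $\beta>0$,
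\begin{equation}\label{hit}
N\Pr(r=g)\leq O(\ell)\,e^{-2\beta\ell}F(g).
\end{equation}
For plain words, $\Pr(r=g)\leq\rho^\ell\G(g)$, and $(2m)^d\rho<1$.

For reduced words, consider $u(x)=F(g^{-1}x)$. Its average over the neighbours of $x$ is at most $\rho\,u(x)$. Let $u_n$ be its mean over reduced words of length $n$. Then $u_1\leq u_0=F(g)$, and $u_{n-1}+qu_{n+1}\leq2m\rho\,u_n$ for $n\geq1$. With $a=q^{\eta-1}$ and $a'=q^{-\eta}\leq a$, this reads
\[
u_{n+1}-au_n\leq a'(u_n-au_{n-1}).
\]
So $u_{n+1}-au_n\leq a^nu_0$, and $\Pr(r=g)\leq u_\ell\leq(a^\ell+\ell a^{\ell-1})F(g)$. Since $q^da<1$, we again get~\eqref{hit}.

Fix an integer $t$. For $0<\norm g\leq t$, join $x$ to $xg$ by an edge of length $1-\log F(g)$. Then $|g|\geq-\log F(g)$ and $|g|\geq\norm g/t$ for every $g$. So the number of $g$ with $|g|\leq n$ is at most $e^{2n}\sum_{\norm g\leq tn}F(g)^2$, which gives the first property.

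Cut a shortest word for $g$ into pieces of length $t$. By~\eqref{ancona},
\[
|g|\leq-\log F(g)+C'(1+\norm g/t),
\]
with $C'$ independent of $t$. A relator has norm at most $\ell$, so the second property follows from~\eqref{hit} once $C'/t<\beta$.
\end{proof}

The graph $X_0$ is hyperbolic; let its triangles be $\delta_0$-slim. Fix a geodesic word in $X_0$ for each element of $G_0$. In each conjugacy class, fix an element minimizing $|\cdot|$. Denote by $\hat r$ the one in the class of $r$.

We recall a standard fact on hyperbolic groups. If $c$ is shortest in its class, every conjugate of $c$ can be written $g=uc'u^{-1}$, where $c'$ is a cyclic permutation of the word for $c$ and $|g|\geq2|u|+|c|-O(1)$. (Take for $u$ a vertex nearest to $1$ on the corresponding quasi-axis of $g$.) Sum Lemma~\ref{metric} over $c'$ and over $u$, with $|u|=O(\ell)$. This gives
\begin{equation}\label{conj}
N\Pr(\hat r=c)\leq\ell^{O(1)}e^{-|c|-\beta\ell}.
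\end{equation}

\subsection{Random quotients are sparse in the limit}

Let $r_1,\dots,r_i$ be distinct members of the family $R$. Factor each $\hat r_j$ as a product of one or more elements whose lengths add up to $|\hat r_j|$. List all the factors in order, beginning with those of $\hat r_1$. Call a factor $w$ \emph{$\zeta$-redundant} if there are $u,u'$ with $|u|,|u'|\leq\zeta\ell$ such that one of the following holds in $G_0$:
\begin{itemize}
\item $w=uv^{\pm1}u'$, where $v$ is a subword of the concatenation of the geodesic words of the earlier factors;
\item $w=uwu'$ and $u\neq1$.
\end{itemize}

\begin{lem}\label{count}
Fix $k$ and $\zeta>0$. W.o.p., for every such list with at most $k$ factors, the total length $\nu$ of the factors which are not $\zeta$-redundant satisfies
\[
2\nu\geq\sum_{j\leq i}\big(|\hat r_j|+\beta\ell\big)-5k\zeta\ell.
\]
\end{lem}

\begin{proof}
Fix the number of factors of each relator, the places of the redundant ones, and the integer parts of all lengths. There are $\ell^{O(1)}$ choices.

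A factor $w$ has at most $\ell^{O(1)}e^{2|w|}$ possible values. Given the earlier factors, a redundant one has at most $\ell^{O(1)}e^{4\zeta\ell}$. This is clear for the first kind. For the second kind, $u$ and $u'$ confine $w$ to a coset of the centralizer of $u$. This centralizer is infinite cyclic, and the stable lengths of non-trivial elements of $G_0$ are bounded away from $0$. So the coset has $O(\ell)$ elements of length $O(\ell)$.

Hence $(\hat r_1,\dots,\hat r_i)$ has at most $\ell^{O(1)}e^{2\nu+4k\zeta\ell}$ possible values. By~\eqref{conj} and independence, each occurs in $R$ with probability at most $\ell^{O(1)}\prod_je^{-|\hat r_j|-\beta\ell}$. The inequality therefore fails with probability at most $\ell^{O(1)}e^{-k\zeta\ell}$.
\end{proof}

Call $R$ \emph{good} if it satisfies Theorem~\ref{known}, and also Lemma~\ref{count} for all positive integers $k,1/\zeta\leq k_\ell$. We choose $k_\ell\to\infty$ so slowly that $R$ is good w.o.p.

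Let $X_\ell$ be the quotient of $X_0$ by the kernel of $G_0\to G$. Its vertex set is $G$, and we write $|x-y|$ for its metric. Suppose $R$ is good. By (a), the map $X_0\to X_\ell$ is an isometry on balls of radius $2s_0\ell$, for a constant $s_0>0$. The graph $X_\ell$ is quasi-isometric to the Cayley graph of $G$ with uniform constants, so by (c) it is $O(\ell)$-hyperbolic. Its faces are the closed paths reading the words of the $\hat r$, indexed by $G\times R$.

Take any sequence of good families with $\ell\to\infty$, base points $x_\ell$, and a non-principal ultrafilter. Let $X$ be the ultralimit of the spaces $(X_\ell,x_\ell)$ with distances divided by $\ell$. It is geodesic, and its balls of radius $s_0$ are real trees.

A face of $X$ is a sequence of faces at distance $O(\ell)$ from $x_\ell$, up to equality along the ultrafilter. It defines a loop, parametrized by length, whose short subpaths are segments. Different faces are counted as different even if they define the same loop.

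\begin{prop}\label{limsparse}
The space $X$ is $(\beta/2,\lambda,\infty)$-sparse, where $\lambda$ does not depend on the sequence.
\end{prop}

\begin{proof}
Faces have bounded length, since $|\hat r|=O(\ell)$. A loop of length $t>0$ is a limit of closed paths of length $(t+o(1))\ell$, each made of boundedly many short geodesics. By (b), the label of such a path is a product in $G_0$ of $O(t)$ conjugates of elements $\hat r^{\pm1}$, by elements of length $O(\ell)$.

This identity is a closed path in $X_0$ made of boundedly many geodesics. Its limit lies in an asymptotic cone of $X_0$, which is a real tree, so it is zero as a $1$-cycle. Project it to $X$. The conjugating paths cancel, and we get (S1).

For (S2) we follow Proposition~\ref{freesparse}. Take finitely many faces, bearing relators $r_1,\dots,r_n$ with multiplicities $m_1\geq\dots\geq m_n$ and limit lengths $l_i=\lim|\hat r_i|/\ell$. A side is now a face with a parameter $t\in[0,l_i]$, and its label is $(i,t)$. Apart from finitely many points, the relation ``two different sides have the same image in $X$'' is given by finitely many maps $t\mapsto\pm t+t'$ between parameter intervals of the faces.

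Call a label old if some side with this label has the same image as a different side with a smaller \emph{or equal} label. Let $\nu_i$ be the measure of the set of new labels $(i,t)$. Sides with new labels have distinct images, so the union of the faces has length at least $\sum m_i\nu_i$. By summation by parts, it is enough to prove that for each $i$,
\begin{equation}\label{partial}
2\sum_{j\leq i}\nu_j\geq\sum_{j\leq i}(l_j+\beta).
\end{equation}

Let $\tau<s_0/4$ be smaller than $|t'|$ for each of our maps $t\mapsto t+t'$ with $t'\neq0$. Cut each $[0,l_j]$ into intervals of length at most $\tau$. Set aside the intervals containing an exceptional point, an endpoint of the domain of one of our maps, or the fixed point of one of the reflections. Their number is bounded independently of $\tau$.

Any other interval $I\subset[0,l_j]$ containing an old label is sent by one of the maps
\begin{itemize}
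\item into an earlier relator, or into the part of $[0,l_j]$ preceding $I$; or
\item identically onto $I$, on a different face bearing $r_j$.
\end{itemize}
Factor $\hat r_1,\dots,\hat r_i$ according to these intervals. In the first case, the factor $w$ corresponding to $I$ satisfies in $G$ an equation $w=uv^{\pm1}u'$ as above, with $|u|,|u'|=o(\ell)$. (Replacing earlier subpaths by the chosen geodesic words moves points by $O(1)$.) In the second case it satisfies $w=uwu'$ with $|u|,|u'|=o(\ell)$, and $u\neq1$ because the two faces are different translates. These equations have length less than $s_0\ell$, so they hold in $G_0$.

Thus, for any $\zeta>0$, all these factors are $\zeta$-redundant along the ultrafilter. The other factors have total limit length at most $\sum_{j\leq i}\nu_j+O(\tau)$. Apply Lemma~\ref{count} and divide by $\ell$. Letting $\zeta\to0$ and then $\tau\to0$ gives~\eqref{partial}.
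\end{proof}

\subsection{Construction of the partition}

We first show that geodesics from a ball to a distant point follow a bounded number of strands. Put $\eps=\beta/2$, and fix any $s$ with $0<s\leq\min(s_0/10,\eps/32)$.

\begin{prop}\label{strands}
There is $n_0$ such that the following holds for all large $\ell$ and all good $R$. Let $x,o\in G$ with $|x-o|\geq\ell^2$, and put $h(y)=|y-o|-|x-o|$. Let $-5s\ell\leq t\leq-3s\ell$. Then the points of height $t$ on geodesics from $B(x,s\ell)$ to $o$ can be covered by $n_0$ balls of radius $4\delta_0+1$.
\end{prop}

\begin{proof}
Suppose not. Then there is a sequence of such data, with $\ell\to\infty$, having more and more geodesics whose points of height $t$ are pairwise more than $4\delta_0$ apart. Form the ultralimit $X$ based at $x$. The rescaled heights converge to a $1$-Lipschitz function $h$, and $t/\ell$ converges to some $t_\infty\in[-5s,-3s]$. We obtain infinitely many descending rays $\gamma_1,\gamma_2,\dots$, starting at points $y_i$ within distance $s$ of $x$. By hyperbolicity there is a constant $\delta$ such that their points of equal height are pairwise within $\delta$.

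The portions of these rays between heights $t_\infty+s$ and $t_\infty-s$ are pairwise different. Indeed, otherwise two corresponding segments of $X_\ell$ would have endpoints within $o(\ell)$ of each other. They lie in a ball isometric to a ball of $X_0$, so the midpoint of one would be within $2\delta_0$ of the other. As the midpoints both have height $t$, they would be within $4\delta_0$.

These portions lie in a real tree, so they are determined by their endpoints. Hence, at one of the two heights $t_\infty\pm s$, the rays pass through infinitely many different points. Shift $h$ so that this height is $0$.

Choose $n$ rays with different points at height $0$. Let $W$ be the union of the segments $[x,y_i]$ and of the rays down to height $0$. Then $|W|\leq8sn$ and $h\geq0$ on $W$. Continue each ray down to height $-H$, where $H$ is given by Proposition~\ref{down} for $\alpha=1$. Modify these continuations in turn, so that each follows an earlier one from the first point where it meets one.

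Proposition~\ref{down} applies to $W$ and the continuations. The graph $W^*$ is $W$ with $n$ points identified, so
\[
\eps(n-1)\leq2(8sn+H)\leq\eps n/2+2H.
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is (a). Let $R$ be good and fix $o\in G$. For $v\in G$, let $\Sigma(v)$ be the set of points $y\in X_\ell$ such that $v$ lies on a geodesic from $y$ to $o$. For $x\in G$ with $|x-o|\geq\ell^2$, put
\[
\varphi_x(v)=\Big(s\ell-\max\big\{\operatorname{dist}(x,\Sigma(v)),\ \big|\,|v-o|-|x-o|+4s\ell\,\big|\big\}\Big)_+.
\]
This is a $1$-Lipschitz function of $x$.

If $\varphi_x(v)>0$, then $v$ lies on a geodesic from $B(x,s\ell)$ to $o$, at a height between $-5s\ell$ and $-3s\ell$. In particular $|x-v|\leq7s\ell$. Apply Proposition~\ref{strands} at heights spaced by $1$. It shows that the support of $\varphi_x$ has $O(\ell)$ elements. On the other hand, the vertices of one geodesic from $x$ to $o$ already give $\sum_v\varphi_x(v)\geq c'\ell^2$, for a constant $c'>0$. Hence
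\begin{equation}\label{ratio}
\frac{\sum_v|\varphi_x(v)-\varphi_y(v)|}{\sum_v\max(\varphi_x(v),\varphi_y(v))}\leq C'\,\frac{|x-y|}\ell,
\end{equation}
where $C'$ depends on $s$ but not on $\ell$.

Take a Poisson process of unit intensity on $G\times[0,s\ell]\times[0,\infty)$. Each $x$ selects, among the points $(v,a,t)$ of the process with $a<\varphi_x(v)$, the one with smallest $t$. Put in one cell the elements which select the same point. Cells have diameter at most $14s\ell$. The probability that $x$ and $y$ are separated is exactly the left side of~\eqref{ratio}.

Finally let $o$ tend to infinity, and take a weak limit in the compact space of equivalence relations on $G$. Both bounds persist. The metric of $X_\ell$ is bi-Lipschitz to the word metric, uniformly in $\ell$. So it remains only to choose $s$ small in terms of $c$.
\end{proof}

\subsection{Convergence of invariants}

Use Theorem~\ref{main} with $c=\kappa/4$. In a cell, choose a point $x_0$, and lift each $x_0^{-1}x$ to an element $\tilde x\in G_0$ of norm at most $c\ell$. For $x,y$ in the cell and $g\in G_0$ with $\norm g<\kappa\ell/2$, the first assertion of the theorem gives
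\begin{equation}\label{lift}
xg=y\text{ in }G\quad\Longleftrightarrow\quad\tilde xg=\tilde y\text{ in }G_0.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{conv}]
\emph{Cheeger constant.} Let $A\subset G$ be finite. By~\eqref{lift}, each cell $P$ satisfies $|\partial(A\cap P)|\geq i(G_0)|A\cap P|$. Summing over cells counts each edge of $\partial A$ once, and each cut edge inside $A$ twice. Taking expectations,
\[
i(G)\geq i(G_0)-2mC/\ell.
\]
Conversely, a finite subset of $G_0$ embeds in $G$ with its boundary for large $\ell$. So $i(G)\leq i(G_0)+o(1)$.

\emph{Norms.} Let $\Theta$ be the operator defined by $f$ on $L^p(G;E)$, and let $\Theta'=\sum_P1_P\Theta1_P$, summed over the cells. For large $\ell$, \eqref{lift} identifies each block with a compression of the corresponding operator on $G_0$. So $\norm{\Theta'}\leq\norm f_{G_0,p}$. The difference between $\Theta$ and the expectation of $\Theta'$ sends $\xi$ to
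\[
x\mapsto\sum_g\Pr(x\text{ and }xg\text{ are separated})\,f(g)\,\xi(xg).
\]
Therefore
\[
\norm f_{G,p}\leq\norm f_{G_0,p}+\frac C\ell\sum_g\norm g\,\norm{f(g)}.
\]
The lower bound $\norm f_{G,p}\geq\norm f_{G_0,p}-o(1)$ follows by transporting a finitely supported test function.

\emph{Growth.} The group $G_0$ has the rapid decay property~\cite{dlH}: there is a polynomial $\Pi$ such that $\norm f_{G_0,2}\leq\Pi(n)\norm f_2$ for scalar $f$ supported in the ball $B_n$ of $G_0$. Fix $n$ and take $f=1_{B_n}$. W.o.p.\ $\norm f_{G,2}\leq2\Pi(n)|B_n|^{1/2}$. Apply the Cauchy--Schwarz inequality to the $k$-th convolution power of $f$ in $G$, which has total mass $|B_n|^k$. It shows that the ball of radius $nk$ in $G$ has at least $(|B_n|/4\Pi(n)^2)^k$ elements. As $n$ is arbitrary and growth can only decrease in a quotient, the growth rate converges.

\emph{Entropy.} The link between entropy and $L^p$ norms under rapid decay appears in~\cite{ALSW}. Write $\operatorname{Ent}$ for the asymptotic entropy, and $p'=p/(p-1)$. The Shannon entropy of a probability measure $\psi$ is at least $-p'\log\norm\psi_p$. Applied to the powers of $\mu^{*n}$, this gives
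\[
n\operatorname{Ent}(G)\geq-p'\log\norm{\mu^{*n}}_{G,p}.
\]
Fix $\alpha>0$ and $0<h<\operatorname{Ent}(G_0)$. By the Shannon theorem for random walks~\cite{KV} and rapid decay, for some large $n$ we can write $\mu^{*n}=(1-a)\psi+a\psi'$ on $G_0$. Here $\psi,\psi'$ are probability measures, $a\leq\alpha$, and $\norm\psi_{G_0,2}\leq e^{-nh/2}$. Interpolating between $L^1$ and $L^2$,
\[
-p'\log\norm{\mu^{*n}}_{G_0,p}\geq-p'\log\big((1-a)e^{-nh/p'}+a\big).
\]
The right side tends to $(1-a)nh$ as $p\to1$. Fix $p$ close to $1$ and use the convergence of norms. We get $\operatorname{Ent}(G)\geq(1-2\alpha)h$ w.o.p. Since $\operatorname{Ent}(G)\leq\operatorname{Ent}(G_0)$, the entropy converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
Fix $i$. By~\eqref{lift}, each cell of $G_{j+1}$ induces a graph isomorphic to an induced subgraph of the Cayley graph of $G_j$. It can therefore be cut further by a random partition of $G_j$.

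By induction, each $G_j$ with $j>i$ has a random partition which cuts each edge with probability at most $\sum_{k\geq i}C_k/\ell_k$, and whose cells have at most $(2m+1)^{c_i\ell_i}$ elements. Replacing cells by their connected components cuts no further edge and bounds their diameter. A weak limit gives such a partition of the limit group.

Assign to each point the expectation of the uniform measure on its cell. These measures have uniformly bounded range. For adjacent points they differ by at most $2\sum_{k\geq i}C_k/\ell_k$ in $L^1$. As $i$ is arbitrary, this is property~A.
\end{proof}

\end{document}
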